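# The Navier–Stokes limit of the Boltzmann equation on the torus: large ill-prepared data and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cutoff Boltzmann equation on a torus in the incompressible scaling, with data of arbitrary size and no preparation. For small Knudsen number ε, the solution exists as long as the incompressible Navier–Stokes solution does, and its time integrals converge at the optimal rate ε. After adding the resonant acoustic waves, the convergence is strong and uniform in time, up to an initial layer. On the standard torus, for data in $H^{s+\delta}_xL^2_v$, the worst-case error in $H^s_xL^2_v$ has exact order $\varepsilon^{\min\{\delta,(1+\delta)/4,1\}}$. Convergence also holds at the critical regularity $H^{d/2-1}_x$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and let $\mathbb T$ be a flat $d$-dimensional torus with frequency lattice $\Lambda$. We call it *standard* if $\Lambda=\mathbb Z^d$. The collision operator $Q$ has kernel $\mathsf q=|v-v_*|^\gamma b(\cos\vartheta)$, where $0\le\gamma\le1$ and $b\in C([-1,1])$ is positive on $(-1,1)$.

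Let $\mu$ be the standard Gaussian. Writing the density as $\mu+\varepsilon\mu^{1/2}h$, with $0<\varepsilon\le1$, gives
$$\partial_th+\varepsilon^{-1}v\cdot\nabla_xh=\varepsilon^{-2}Lh+\varepsilon^{-1}\Gamma(h,h),\qquad h(0)=h_{\rm in}.\tag{1.1}$$
Here $\Gamma$ is the symmetric bilinear map with $\Gamma(h,h)=\mu^{-1/2}Q(\mu^{1/2}h,\mu^{1/2}h)$, and $L=2\Gamma(\mu^{1/2},\cdot)$.

We write $|\cdot|$ for the norm of $L^2_v$. Let $V=L^2(\langle v\rangle^\gamma dv)$, with dual $V'$. For $f=\sum_{k\in\Lambda}f_ke^{ik\cdot x}$, the norm of $\mathcal H^s=H^s_xL^2_v$ is given by $\|f\|_s^2=\sum\langle k\rangle^{2s}|f_k|^2$. Put $s_c=d/2-1$.

The kernel $\mathcal N$ of $L$ consists of the functions
$$(\rho,u,\theta):=\big(\rho+u\cdot v+\tfrac12\theta(|v|^2-d)\big)\mu^{1/2},\qquad |(\rho,u,\theta)|^2=|\rho|^2+|u|^2+\tfrac d2|\theta|^2 .$$
Let $P$ be the orthogonal projection onto $\mathcal N$, and $f^\perp=f-Pf$. All data are real and satisfy $\int_{\mathbb T}Ph_{\rm in}\,dx=0$, as in [B]. No sign condition is imposed.

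The acoustic operator $A=P\,v\cdot\nabla_xP$ is skew-adjoint. Let $\Pi$ be the orthogonal projection onto the $\mathcal N$-valued functions that it annihilates:
$$\Pi(\rho,u,\theta)=\Big(\frac{2\rho-d\theta}{d+2},\ \mathbb Pu,\ \frac{d\theta-2\rho}{d+2}\Big),$$
where $\mathbb P$ is the Leray projection. Data are *well prepared* if $h_{\rm in}=\Pi h_{\rm in}$.

With $\chi_1=v_1v_2\mu^{1/2}$ and $\chi_2=\frac12v_1(|v|^2-d-2)\mu^{1/2}$, define the positive constants
$$\nu=-\langle L^{-1}\chi_1,\chi_1\rangle,\qquad \kappa=-\tfrac2{d+2}\langle L^{-1}\chi_2,\chi_2\rangle,\qquad \nu_{\rm ac}=\tfrac{(d-1)\nu+\kappa}d .$$
The *incompressible profile* is $g=(-\bar\theta,\bar u,\bar\theta)$, where
$$\partial_t\bar u+\mathbb P\operatorname{div}(\bar u\otimes\bar u)=\nu\Delta\bar u,\qquad \partial_t\bar\theta+\operatorname{div}(\bar u\bar\theta)=\kappa\Delta\bar\theta,\qquad g(0)=\Pi h_{\rm in}.\tag{1.2}$$

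For $\mathcal N$-valued functions set
$$B(U,U')=-\tfrac12P\,v\cdot\nabla_x(\mu^{-1/2}UU')^\perp,\qquad B^\varepsilon(U,U')=e^{tA/\varepsilon}B(e^{-tA/\varepsilon}U,e^{-tA/\varepsilon}U').$$
Let $\bar B$ be the time average of the operator $B^\varepsilon$; it is written out in Section 4. The *acoustic profile* $w$ solves
$$\partial_tw-\nu_{\rm ac}\Delta w=2\bar B(g,w)+\bar B(w,w),\qquad \Pi w=0,\qquad w(0)=(P-\Pi)h_{\rm in}.\tag{1.3}$$
Neither $g$ nor $w$ depends on ε. We put
$$h^\varepsilon_{\rm app}=g+e^{-tA/\varepsilon}w .$$

### 1.2 Previous results

Briant [B, Theorem 2.5] treats *small* data in $H^s_{x,v}$, with $s$ large. He obtains
$$\Big\|\int_0^\infty(h^\varepsilon-g)\,dt\Big\|_s\le C\sqrt{\varepsilon|\ln\varepsilon|}.$$
For well-prepared data he obtains the same rate in $L^2_t\mathcal H^s$, and the rate $\varepsilon^{\min(\delta,1/2)}$ in $L^\infty_t\mathcal H^s$ given $\delta$ more derivatives. The small-data theory was extended to polynomial weights in [BMM].

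The strongest related results that I know are the following.

* Gallagher and Tristani [GT] remove the smallness assumption. On the torus they need well-prepared data, because their treatment of ill-prepared data uses dispersion in $\mathbb R^d$. They note a rate $\varepsilon^{1/2}$ for smooth data.
* Gervais and Lods [GL] give a quantitative large-data theory in $\mathbb R^d$. Li and Zhong [LZ] obtain the rate ε up to logarithms for the relativistic equation in $\mathbb R^3$ with small data. For very smooth, specially prepared data, Hilbert expansions give errors of order ε [DEL, Gu].
* Carrapatoso, Gallagher and Tristani [CGT] reach $H^{1/2}(\mathbb T^3)$ for well-prepared data. Their fluid data are truncated at frequency $\varepsilon^{-a}$ with $a<1/4$, and the microscopic part tends to zero. They also cover non-cutoff and Landau operators, which are not considered here.
* For renormalized solutions with general data, the incompressible limit is known weakly and without a rate [LM].

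System (1.2)–(1.3) is known as the weakly compressible Navier–Stokes system. It comes from Schochet's filtering method [S]. It was studied by Masmoudi [Ma] and Danchin [D] for barotropic fluids, and by Jiang and Levermore [JL] in general. Its relation to kinetic theory is studied in Jiang's thesis [J].

### 1.3 New results

A *solution* of (1.1) on $[0,T)$ is a distributional solution in $C([0,T);\mathcal H^s)\cap L^2_{\rm loc}([0,T);H^s_xV)$, with $s>d/2$. The constant $\lambda>0$ below depends only on $\mathsf q$ and $\mathbb T$. Set
$$\beta(\delta)=\min\Big\{\delta,\ \frac{1+\delta}4,\ 1\Big\}.$$

**Theorem 1 (large data and rates).** Let $s>d/2$, $\delta\ge0$ and $M>0$. There are $\varepsilon_0,C>0$ with the following property. Let $0<T\le\infty$, and suppose that the Navier–Stokes equation in (1.2) has a solution $\bar u\in C([0,T);H^{s+\delta})$ with
$$\|h_{\rm in}\|_{s+\delta}+\|\bar u\|_{L^2(0,T;H^{s+\delta})}\le M.\tag{1.4}$$
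Then $g$ and $w$ exist on $[0,T)$. For $\varepsilon\le\varepsilon_0$, equation (1.1) has a unique solution $h^\varepsilon$ on $[0,T)$, and $\|h^\varepsilon(t)\|_{s+\delta}\le Ce^{-\lambda t}$. Moreover, for all $t<T$:

**(a)** $\displaystyle\Big\|\int_0^t(h^\varepsilon-g)\,d\tau\Big\|_s\le C\varepsilon$.

**(b)** $\|\Pi h^\varepsilon-g\|_{L^2(0,T;\mathcal H^s)}\le C\varepsilon$ and $\|\Pi h^\varepsilon(t)-g(t)\|_s\le C\varepsilon^{\min(\delta,1)}e^{-\lambda t}$.

**(c)** If $Ph_{\rm in}=\Pi h_{\rm in}$, then $\|h^\varepsilon-g\|_{L^2(0,T;\mathcal H^s)}\le C\varepsilon$ and
$$\|h^\varepsilon(t)-g(t)\|_s\le C\varepsilon^{\min(\delta,1)}e^{-\lambda t}+e^{-\lambda t/\varepsilon^2}\|h_{\rm in}^\perp\|_s .$$

**(d)** On the standard torus, with no preparation of the data,
$$\|h^\varepsilon(t)-h^\varepsilon_{\rm app}(t)\|_s\le C\varepsilon^{\beta(\delta)}e^{-\lambda t}+e^{-\lambda t/\varepsilon^2}\|h_{\rm in}^\perp\|_s .$$

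By classical Navier–Stokes theory, when $d=2$ every datum in $\mathcal H^{s+\delta}$ satisfies (1.4) with $T=\infty$ and some $M$. When $d\ge3$ one can take any $T$ smaller than the lifespan of $\bar u$. One can take $T=\infty$ if $\bar u(0)$ is small, however large the rest of $h_{\rm in}$ is.

**Theorem 2 (sharpness).** Take $T=\infty$ in Theorem 1.

**(i)** Every datum satisfies $\|\int_0^\infty(h^\varepsilon-g)\,dt\|_s\ge C^{-1}\varepsilon\|Ph_{\rm in}\|_{s-1}$.

**(ii)** On the standard torus, let $E(\varepsilon)$ be the supremum of $\|h^\varepsilon-h^\varepsilon_{\rm app}\|_{L^\infty_t\mathcal H^s}$ over all data $h_{\rm in}=Ph_{\rm in}$ satisfying (1.4). Let $E_{\rm wp}(\varepsilon)$ be the supremum over the well-prepared ones. Then, as $\varepsilon\to0$,
$$E(\varepsilon)\asymp\varepsilon^{\beta(\delta)},\qquad E_{\rm wp}(\varepsilon)\asymp\varepsilon^{\min(\delta,1)}.$$

In particular, the uniform rate ε needs exactly one extra derivative for well-prepared data, and exactly three for general data. The loss comes from nearly collinear sound waves at frequency $\varepsilon^{-1/4}$.

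**Theorem 3 (critical regularity, any torus).** Let $s>d/2$, $s_c\le\sigma\le s$, $h_{\rm in}\in\mathcal H^\sigma$ and $0<T\le\infty$. Suppose that $\bar u\in C([0,T);H^\sigma)\cap L^2(0,T;H^{\sigma+1})$. Let $h^\varepsilon_{\rm in}\in\mathcal H^s$ satisfy
$$\|h^\varepsilon_{\rm in}-h_{\rm in}\|_\sigma+\varepsilon^{s-s_c}\|h^\varepsilon_{\rm in}\|_s\to0 .\tag{1.5}$$
Then for small ε there is a unique solution $h^\varepsilon$ on $[0,T)$ with datum $h^\varepsilon_{\rm in}$. Uniformly in $t<T$,
$$\|h^\varepsilon(t)-h^\varepsilon_{\rm app}(t)\|_\sigma\le o(1)e^{-\lambda t}+e^{-\lambda t/\varepsilon^2}\|(h^\varepsilon_{\rm in})^\perp\|_\sigma .$$
Also $h^\varepsilon-h^\varepsilon_{\rm app}\to0$ in $L^2(0,T;H^{d/2}_xV)$.

By dominated convergence, (1.5) holds for the truncation of any $h_{\rm in}\in\mathcal H^\sigma$ at frequency $\varepsilon^{-a}$, with $0<a\le1$. For cutoff kernels, this removes the preparation required in [CGT] and improves $a<1/4$ to $a\le1$.

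**Method.** As in [GT], existence for the kinetic equation is deduced from the limit system. A corrector reduces each Fourier mode of (1.1) to a parabolic equation, with relative error $\varepsilon|k|$. Each oscillating interaction is then estimated in two ways, by its phase and by viscous damping. A null structure removes all small divisors from the incompressible part.

## 2. One Fourier mode

We use the following classical facts. The operator $L:V\to V'$ is bounded and symmetric, and commutes with $O(d)$. Moreover $P\Gamma=0$, and
$$-\langle Lf,f\rangle\ge c_0|f^\perp|_V^2,\qquad|\Gamma(f_1,f_2)|_{V'}\lesssim|f_1||f_2|_V+|f_1|_V|f_2|,\tag{2.1}$$
$$\Gamma(f_1,f_2)=-\tfrac12L(\mu^{-1/2}f_1f_2)\qquad(f_1,f_2\in\mathcal N).\tag{2.2}$$
The coercivity is in [Mo]. The bilinear bound follows from Cauchy–Schwarz and the pre-post collisional change of variables. Identity (2.2), from [BGL], follows by differentiating $Q(\mu e^{\tau p},\mu e^{\tau p})=0$ twice in $\tau$, where $p$ is a collision invariant.

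We also need one velocity moment: *if $\chi\perp\mathcal N$ is a polynomial times $\mu^{1/2}$, then $f=L^{-1}\chi$ satisfies $|v|f\in V$.* To prove this, let $p=\min(|v|,R)$. In the usual collision notation,
$$[L,p]f=\iint\mathsf q\,\mu_*^{1/2}\Big((\mu'_*)^{1/2}(p'-p)f'+(\mu')^{1/2}(p_*'-p)f_*'-\mu^{1/2}(p_*-p)f_*\Big).$$
Energy conservation gives $|p'-p|^2\le|v_*|^2+|v_*'|^2$ and $|p_*'-p|^2\le|v_*|^2+|v'|^2$. Also $|p_*-p|^2\le|v|^2+|v_*|^2$. The Gaussians absorb these factors, so by Cauchy–Schwarz $[L,p]:V\to V'$ is bounded uniformly in $R$. Since $L(pf)=p\chi+[L,p]f$ and $P(pf)$ is bounded, coercivity bounds $pf$ in $V$. Now let $R\to\infty$.

### Acoustic and viscous symbols

Let $c=\sqrt{(d+2)/d}$. The symbol of $A$ is
$$A_k(\rho,u,\theta)=i\big(k\cdot u,\ k(\rho+\theta),\ \tfrac2dk\cdot u\big).$$
For $k\ne0$ its eigenvalues are $ica|k|$, $a\in\{0,\pm1\}$, with orthogonal eigenprojections $\Pi_k^a$. Here $\Pi^0=\Pi$, and $\Pi^{\pm1}_k$ projects onto the unit vector $\phi_{\pm k/|k|}$, where
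$$\phi_e=(\sqrt2\,c)^{-1}(1,ce,2/d),\qquad e\in\mathbb S^{d-1}.$$

Define
$$J_kf=P(ik\cdot v\,L^{-1}f^\perp),\qquad D_k=J_k(ik\cdot v)P,\qquad\bar D_k=\sum_a\Pi^a_kD_k\Pi^a_k .$$
By duality and the moment bound above,
$$|J_kf|\lesssim|k||f^\perp|_{V'},\qquad|J_k(v_jf)|\lesssim|k||f|.$$
Isotropy gives, for $f=(\rho,u,\theta)$,
$$\langle D_kf,f\rangle=\nu\big(|k|^2|u|^2+(1-\tfrac2d)|k\cdot u|^2\big)+\tfrac{d+2}2\kappa|k|^2|\theta|^2 .$$
Hence $\bar D_k$ equals $\nu|k|^2$ on transverse velocities, $\kappa|k|^2$ on $(-1,0,1)$, and $\nu_{\rm ac}|k|^2$ on $\phi_{\pm k/|k|}$. It commutes with $A_k$.

### Norms

Time norms are taken on an interval $(0,t)$, which we display only when it matters. Constants do not depend on this interval. Write $\|F\|_{L^p_\lambda}=\|e^{\lambda\tau}F(\tau)\|_{L^p(0,t)}$ and
$$\{F\}_k=\|F\|_{L^\infty_\lambda}+\langle k\rangle\|F\|_{L^2_\lambda},\qquad[F]_k=\{F\}_k+\langle k\rangle^{-1}\|\partial_tF\|_{L^2_\lambda},$$
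$$|\!|\!|f|\!|\!|_k=\|f\|_{L^\infty_\lambda L^2_v}+\min(\langle k\rangle,\varepsilon^{-1})\|f\|_{L^2_\lambda V}+\varepsilon^{-1}\|f^\perp\|_{L^2_\lambda V}.$$
For a function $U$ of $x$, we write $\{U\}$ for the sequence $(\{U_k\}_k)_{k\in\Lambda}$, and similarly for the other two norms. These are norms of Chemin–Lerner type, as in [CGT].

Let $\mathcal IF(t)=\int_0^te^{-(t-\tau)\bar D}F(\tau)\,d\tau$. We take $\lambda$ so small that $4\lambda\le c_0$ and $2\lambda\le\bar D_k$ for all $k\neq0$; it is decreased once more in the next proof. Young's inequality gives
$$\{e^{-t\bar D_k}z\}_k\lesssim|z|,\qquad\{\mathcal IF\}_k\lesssim|k|^{-1}\|F\|_{L^2_\lambda}\qquad(k\ne0).\tag{2.3}$$

**Lemma 4.** Let $S\in L^2(0,t;V')$ with $PS=0$. Let $f(0)\in L^2_v$, with $Pf(0)=0$ if $k=0$. Then
$$\partial_tf+\varepsilon^{-1}ik\cdot vf=\varepsilon^{-2}Lf+\varepsilon^{-1}S$$
has a unique solution in $C_tL^2_v\cap L^2_tV$. With $\alpha=|f(0)|+\|S\|_{L^2_\lambda V'}$, it satisfies $|\!|\!|f|\!|\!|_k\lesssim\alpha$ and
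$$\tfrac d{dt}|f^\perp|^2+c_0\varepsilon^{-2}|f^\perp|^2\le C\big(|k|^2|Pf|^2+|S|_{V'}^2\big).\tag{2.4}$$
If $0<|k|\le1/\varepsilon$, then $U=e^{tA_k/\varepsilon}Pf$ satisfies $[U]_k\lesssim\alpha$ and
$$\big\{U-e^{-t\bar D_k}Pf(0)-\mathcal I(e^{\tau A_k/\varepsilon}J_kS)\big\}_k\lesssim\varepsilon|k|\alpha.\tag{2.5}$$

*Proof.* Existence follows from Lions' theorem after truncating the multiplier $k\cdot v$ and passing to a weak limit. Multiplying the equation by $1_{|v|\le R}\bar f$ and letting $R\to\infty$ gives continuity, uniqueness and
$$\tfrac d{dt}|f|^2+2c_0\varepsilon^{-2}|f^\perp|_V^2\le2\varepsilon^{-1}|S|_{V'}|f^\perp|_V .\tag{2.6}$$
Put $j=P(ik\cdot vf^\perp)$, so that $|j|\lesssim|k||f^\perp|$. Applying $P$ to the equation gives
$$\varepsilon\partial_tPf+A_kPf=-j.\tag{2.7}$$
Subtracting the resulting identity for $|Pf|^2$ from (2.6) proves (2.4). If $k=0$, then $Pf=0$ and (2.6) finishes the proof.

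Let $k\ne0$, and define
$$E_k=\sum_{a\ne a'}\frac{\Pi_k^aD_k\Pi_k^{a'}}{ic(a-a')|k|},\qquad \mathcal C_k=J_k+E_kP .$$
Then $A_kE_k-E_kA_k=D_k-\bar D_k$ and $|\mathcal C_kf|\lesssim|k||f|$. Apply $\varepsilon J_k$ to the equation, apply $E_k$ to (2.7), and add. Since $J_kLf=j$, we obtain
$$\varepsilon\partial_t\mathcal C_kf+A_k\mathcal C_kf+\bar D_kPf=\varepsilon^{-1}j+J_kS+\mathcal R,\tag{2.8}$$
where
$$\mathcal R=A_kJ_kf-J_k(ik\cdot vf^\perp)-E_kj,\qquad|\mathcal R|\lesssim|k|^2|f^\perp| .$$

Use (2.7) and (2.8) to differentiate $\langle\mathcal C_kf,Pf\rangle$. The terms containing $A_k$ on the left sides cancel by skew-adjointness. Young's inequality then gives, for some $c_1>0$,
$$\varepsilon\tfrac d{dt}\operatorname{Re}\langle\mathcal C_kf,Pf\rangle+c_1|k|^2|Pf|^2\le C\big(|S|_{V'}^2+\varepsilon^{-2}\langle\varepsilon k\rangle^2|f^\perp|^2\big).$$
For a small fixed $c_2>0$, the Kawashima-type functional
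$$\mathcal E=|f|^2+c_2\varepsilon\langle\varepsilon k\rangle^{-2}\operatorname{Re}\langle\mathcal C_kf,Pf\rangle$$
is equivalent to $|f|^2$. By (2.6) it satisfies
$$\mathcal E'+c_3\big(\varepsilon^{-2}|f^\perp|_V^2+|k|^2\langle\varepsilon k\rangle^{-2}|Pf|^2\big)\le C|S|_{V'}^2 .$$
The bracket controls $\min(\langle k\rangle,\varepsilon^{-1})^2|f|_V^2$, and hence $\mathcal E$. Multiplying by $e^{2\lambda t}$ with $\lambda$ small and integrating proves $|\!|\!|f|\!|\!|_k\lesssim\alpha$.

Now let $|k|\le1/\varepsilon$. By (2.7), $|\partial_tU|=\varepsilon^{-1}|j|$, which gives $[U]_k\lesssim\alpha$. By (2.7) and (2.8), the function $y=Pf+\varepsilon\mathcal C_kf$ solves
$$\partial_ty+(\varepsilon^{-1}A_k+\bar D_k)y=J_kS+\mathcal R+\varepsilon\bar D_k\mathcal C_kf .$$
The last two terms are $O(\varepsilon|k|^2\alpha)$ in $L^2_\lambda$, and $\{y-Pf\}_k\lesssim\varepsilon|k|\alpha$. Duhamel's formula and (2.3) give (2.5). ∎

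## 3. Products and a Gronwall lemma

A *weight* is a nondecreasing function $W:[0,\infty)\to[1,\infty)$ with $W(2R+1)\le C_WW(R)$. Put
$$\|f\|_W^2=\sum_kW(|k|)^2|f_k|^2,\qquad\|U\|_{Y^W}=\|\{U\}\|_W,\qquad\|f\|_{X^W}=\big\|\,|\!|\!|f|\!|\!|\,\big\|_W .$$
The index $\sigma$ stands for $W=\langle\cdot\rangle^\sigma$. We write $f^{>K}$ and $f^{\le K}$ for frequency truncations.

For a pair of frequencies $k,l$, let $N=\max(\langle k\rangle,\langle l\rangle)$. For nonnegative sequences define
$$(\alpha\diamond\alpha')_m=\sum_{k+l=m}N^{-1}\alpha_k\alpha_l' .$$
Writing $|U|$ for the sequence $(|U_k|)_k$, define also
$$\mathcal M_W(U,U';t)=\big\|\,\||U|*|U'|\|_W\big\|_{L^2_\lambda(0,t)}.$$

**Lemma 5.** With constants depending on $W$ only through $C_W$,
$$\|\alpha*\alpha'\|_W\lesssim\|\alpha\|_W\|\alpha'\|_{\ell^1}+\|\alpha\|_{\ell^1}\|\alpha'\|_W,\tag{3.1}$$
$$\|\alpha\diamond\alpha'\|_W\lesssim\|\alpha\|_W\|\alpha'\|_{s_c}+\|\alpha\|_{s_c}\|\alpha'\|_W .\tag{3.2}$$
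Moreover, for every $K\ge1$,
$$\begin{aligned}\mathcal M_W(U,Z;t)\le{}&C\big(\|U^{>K}\|_{Y^W}\|Z^{>K}\|_{Y^{s_c}}+\|U^{>K}\|_{Y^{s_c}}\|Z^{>K}\|_{Y^W}\big)\\&+C_K\big\|\,\|U\|_W\|Z\|_0+\|U\|_0\|Z\|_W\big\|_{L^2_\lambda}.\end{aligned}\tag{3.3}$$

*Proof.* By symmetry, consider only the terms with $|l|\le|k|$. For these, $W(|m|)\le C_WW(|k|)$, so (3.1) follows from Young's inequality.

For (3.2) it suffices, by duality, to bound
$$\sum_{k+l=m,\ |l|\le|k|}x_ky_lz_m\langle k\rangle^{-1}\langle l\rangle^{1-d/2}$$
for nonnegative unit vectors $x,y,z\in\ell^2$. By Cauchy–Schwarz, the part with $|l|\le|m|$ is at most
$$C\Big(\sum x_k^2y_l^2\Big)^{1/2}\Big(\sum_mz_m^2\langle m\rangle^{-2}\sum_{|l|\le|m|}\langle l\rangle^{2-d}\Big)^{1/2}\lesssim1 .$$
The part with $|m|<|l|$ is at most
$$\Big(\sum x_k^2z_m^2\Big)^{1/2}\Big(\sum_ly_l^2\langle l\rangle^{-d}\,\#\{m:|m|<|l|\}\Big)^{1/2}\lesssim1 .$$

Placing the factor of higher frequency in $L^2_\lambda$ gives
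$$\|(|U|*|Z|)_m\|_{L^2_\lambda}\le(\{U\}\diamond\{Z\})_m .\tag{3.4}$$
Apply this and (3.2) to $U^{>K}$ and $Z^{>K}$. In the remaining terms one frequency is at most $K$, and we use $W(R+K)\le C_KW(R)$. This proves (3.3). ∎

**Lemma 6.** Let $\sigma\ge s_c$, $G\in Y^\sigma(T)$ and $\psi\in L^2(0,T)$. Suppose that for every $t<T$ we have $Z\in Y^\sigma(t)$ and
$$\|Z\|_{Y^\sigma(t)}\le z+C_0\mathcal M_\sigma(G,Z;t)+\big\|\psi\|Z\|_\sigma\big\|_{L^2_\lambda(0,t)} .$$
Then $\|Z\|_{Y^\sigma(T)}\le Cz$. The constant depends only on $\sigma$, $C_0$ and bounds for $\|G\|_{Y^\sigma}$ and $\|\psi\|_{L^2}$. If $\sigma=s_c$, it also depends on a number $K$ for which $\|G^{>K}\|_{Y^{s_c}}$ is below a threshold determined by $C_0$.

*Proof.* Let $y(t)=\|Z\|_{Y^\sigma(t)}$. The first line of (3.3) is at most $CK^{s_c-\sigma}\|G^{>K}\|_{Y^\sigma}\,y(t)$, which can be absorbed for large $K$. Since $e^{\lambda\tau}\|Z(\tau)\|_\sigma\le y(\tau)$, we get
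$$y(t)^2\le Cz^2+C_K\int_0^t(\|G\|_\sigma^2+\psi^2)\,y^2\,d\tau .$$
Gronwall's inequality concludes. ∎

## 4. Triads and the limit system

In this section all functions are $\mathcal N$-valued and have mean zero. By (2.2),
$$B(U,U')_m=\sum_{k+l=m}J_m\Gamma(U_k,U_l').$$
For $f=(\rho,u,\theta)$ and $f'=(\rho',u',\theta')$, a computation of Gaussian moments gives
$$J_m\Gamma(f,f')=-\frac i2\Big(0,\ (m\cdot u)u'+(m\cdot u')u-\tfrac2d(u\cdot u')m,\ c^2\,m\cdot(\theta u'+\theta'u)\Big).\tag{4.1}$$

A *triad* consists of nonzero frequencies $k+l=m$ and indices $a,a',a''\in\{0,\pm1\}$. Its phase and bilinear coefficient are
$$\Omega=c\,(a|k|+a'|l|-a''|m|),\qquad\mathsf B=\Pi_m^{a''}J_m\Gamma(\Pi_k^a\,\cdot\,,\Pi_l^{a'}\,\cdot\,),\qquad|\mathsf B|\lesssim|m| .$$
Thus $B^\varepsilon(U,U')_m=\sum e^{-i\Omega t/\varepsilon}\mathsf B(U_k,U_l')$, and $\bar B$ is the part of this sum with $\Omega=0$. By (2.3),
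$$\|\mathcal IB^\varepsilon(U,U')\|_{Y^W}+\|\mathcal I\bar B(U,U')\|_{Y^W}\lesssim\mathcal M_W(U,U';t).\tag{4.2}$$
We denote the oscillating part by
$$\mathcal O(U)=\mathcal I(B^\varepsilon-\bar B)(U,U).$$

**Lemma 7.**

1. Suppose $(a,a',a'')\ne(0,0,0)$, and either $a''=0$ or $a=a'=0$. Then $|\mathsf B|\lesssim|m||\Omega|$.
2. On the standard torus, $\Omega\ne0$ implies $|\Omega|\gtrsim(N^2N')^{-1}$, where $N'=\min(\langle k\rangle,\langle l\rangle)$.
3. If $\Omega\ne0$, then
$$\big\{\mathcal I\big(e^{-i\Omega\tau/\varepsilon}\mathsf B(U_k,U_l)\big)\big\}_m\lesssim\min\Big(\frac1N,\ \frac{\varepsilon N|\mathsf B|}{|m||\Omega|}\Big)[U_k]_k[U_l]_l .$$

*Proof.* (1) If exactly one index is nonzero, then $|\Omega|\gtrsim1$ and the claim is clear.

It remains to treat $a''=0$ with $a,a'\ne0$. Write $k=\xi e$ and $l=\xi'e'$, where $\xi=a|k|$ and $\xi'=a'|l|$. The inputs are multiples of $\phi_e$ and $\phi_{e'}$, and $\Omega=c(\xi+\xi')$. We have
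$$m\cdot(e+e')=(\xi+\xi')(1+e\cdot e'),$$
$$(m\cdot e)e'+(m\cdot e')e=(e\cdot e'-1)m+(\xi+\xi')(e+e').$$
The projection $\Pi_m^0$ annihilates velocities parallel to $m$. So (4.1) gives $|\mathsf B|\lesssim|\Omega|\lesssim|m||\Omega|$.

(2) Let $x=|k|$, $y=|l|$, $z=|m|$, and assume $y\le x$. The squares of these numbers are integers. If one index vanishes, this gives $|\Omega|\gtrsim1/N$.

Otherwise $|\Omega|/c$ is one of the four factors in Heron's identity
$$(x+y+z)(x-y+z)(y+z-x)(x+y-z)=4\big(|k|^2|l|^2-(k\cdot l)^2\big).$$
If $k$ and $l$ are collinear, the factors are $0,2x,2y,2z$ in some order. If not, the right side is at least $4$. The first two factors are at most $4x$ and the last two are at most $2y$. Hence each factor is at least $1/(8x^2y)$.

(3) Normalize $[U_k]_k=[U_l]_l=1$ and let $F=\mathsf B(U_k,U_l)$. Then
$$\|F\|_{L^\infty_\lambda}\le|\mathsf B|,\qquad\|F\|_{L^2_\lambda}\le|\mathsf B|/N,\qquad\|\partial_tF\|_{L^2_\lambda}\le2N|\mathsf B| .$$
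The bound $1/N$ follows from (2.3).

For the other bound, let $G=i\varepsilon\Omega^{-1}e^{-i\Omega t/\varepsilon}F$. Integration by parts gives
$$\mathcal I(e^{-i\Omega\tau/\varepsilon}F)=G-e^{-t\bar D_m}G(0)-\mathcal I\big(\bar D_mG+i\varepsilon\Omega^{-1}e^{-i\Omega\tau/\varepsilon}\partial_\tau F\big).$$
By (2.3), its norm is at most $C\varepsilon|\mathsf B||\Omega|^{-1}(1+|m|/N+N/|m|)$. Since $|m|\le2N$, the claim follows. ∎

Part (1) shows that
$$\Pi\bar B(U,U')=\bar B(\Pi U,\Pi U')=\Pi B(\Pi U,\Pi U').\tag{4.3}$$
Together with (4.1), this shows that (1.2)–(1.3) is equivalent to the following equation for $U=g+w$:
$$U=e^{-t\bar D}Ph_{\rm in}+\mathcal I\bar B(U,U).\tag{4.4}$$

The next proof uses two known ideas: the energy identity for the averaged system, and the collinearity of acoustic resonances [Ma, D, JL].

**Proposition 8.** Under the hypotheses of Theorem 3, or those of Theorem 1 with $\sigma=s+\delta$, equation (4.4) has a unique solution $U=g+w\in Y^\sigma(T)$. In the second case $\|[U]\|_{s+\delta}\le C(M)$.

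*Proof.* **Incompressible part.** The Sobolev product laws give $\|\bar u\otimes\bar u\|_{H^\sigma}\le\psi\|\bar u\|_{H^\sigma}$. Here $\psi=C\|\bar u\|_{H^{\sigma+1}}$ in the first case and $\psi=C\|\bar u\|_{H^\sigma}$ in the second. So $\bar u\in Y^\sigma(T)$, by (2.3) and Lemma 6.

The Fourier–Galerkin approximations of the linear equation for $\bar\theta$ are bounded in $Y^\sigma(T)$, by Lemma 6 with $G=\bar u$. This gives $g\in Y^\sigma(T)$.

**Energy identity.** Let $Z$ be a real trigonometric polynomial and $f=e^{-\tau A}Z$. Integration by parts in $x$ gives
$$\langle B(f,f),f\rangle_{L^2_{x,v}}=\frac12\iint\mu^{-1/2}f^2\,(v\cdot\nabla_xf-Af)=\frac16\frac d{d\tau}\iint\mu^{-1/2}f^3 .$$
The last integral is bounded in $\tau$. Averaging in $\tau$ therefore gives $\langle\bar B(Z,Z),Z\rangle=0$.

Let $w^n$ be the Galerkin approximation of (1.3) on frequencies $|k|\le n$. It involves $g$ only through $g^{\le2n}$. Apply the identity to $g^{\le2n}+w^n$ and to $g^{\le2n}$, subtract, and use (4.3). This yields
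$$\tfrac d{dt}\|w^n\|_0^2+2\nu_{\rm ac}\|\nabla w^n\|_0^2=0 .$$
Hence $w^n$ exists on $[0,T)$ and is bounded in $L^2(0,T;\mathcal H^1)$.

**Higher norms.** A resonant triad with three nonzero indices is an equality case of the triangle inequality. Its frequencies therefore lie on one line through the origin. On each such line, $\sum|w_k^n|\lesssim\|w^n\|_1$, uniformly in the line.

Apply (3.1) on each line and sum the squares. We get
$$\|\bar B(w^n,w^n)\|_{\sigma-1}\lesssim\|w^n\|_1\|w^n\|_\sigma .$$
Lemma 6, with $G=g$ and $\psi=C\|w^n\|_1$, now bounds $w^n$ in $Y^\sigma(T)$.

Each Fourier mode is bounded in $H^1$ in time, so a subsequence converges mode by mode, locally uniformly. The $L^2_t\mathcal H^1$ bound upgrades this to strong convergence in $L^2_{t,\rm loc}\mathcal H^0$. We can thus pass to the limit in the equation.

Uniqueness follows from (4.2) and Lemma 6. The equation and (3.4) give $[U]\lesssim\{U\}+\{U\}\diamond\{U\}$, which proves the last claim. ∎

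## 5. Reduction to a fluid equation, and existence

Put $f^\flat=(Pf)^{\le1/\varepsilon}$. The definitions of the norms give
$$\{f^\flat_k\}_k\lesssim|\!|\!|f_k|\!|\!|_k,\qquad\|(f-f^\flat)_k\|_{L^2_\lambda V}\le\varepsilon|\!|\!|f_k|\!|\!|_k .\tag{5.1}$$
Expand $\Gamma(f,\tilde f)$ using $f=f^\flat+(f-f^\flat)$, and likewise for $\tilde f$. The norms $|\cdot|$ and $|\cdot|_V$ are equivalent on $\mathcal N$, so (2.1) and (5.1) give
$$\big\|\Gamma(f,\tilde f)_m-\Gamma(f^\flat,\tilde f^\flat)_m\big\|_{L^2_\lambda V'}\lesssim\varepsilon\big(|\!|\!|f|\!|\!|*|\!|\!|\tilde f|\!|\!|\big)_m .\tag{5.2}$$

For a solution $h$ of (1.1) on $[0,t]$, define
$$\alpha_k=\alpha_k(t)=|h_k(0)|+\|\Gamma(h,h)_k\|_{L^2_\lambda(0,t;V')},$$
$$\eta_m=\min(1,\varepsilon\langle m\rangle)\alpha_m+\varepsilon(\alpha*\alpha)_m,\qquad U^\varepsilon=e^{tA/\varepsilon}h^\flat .$$
Lemma 4 gives $|\!|\!|h|\!|\!|+[U^\varepsilon]\lesssim\alpha$, term by term.

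**Lemma 9.** For every $m$ and every $\tau\le t$,
$$|(h-h^\flat)_m(\tau)|\le e^{-\lambda\tau/\varepsilon^2}|h_m^\perp(0)|+Ce^{-\lambda\tau}\eta_m .\tag{5.3}$$
Moreover
$$U^\varepsilon=e^{-t\bar D}Ph(0)+\mathcal IB^\varepsilon(U^\varepsilon,U^\varepsilon)+\varrho,\qquad\{\varrho_m\}_m\lesssim\eta_m .\tag{5.4}$$

*Proof.* First let $|m|\le1/\varepsilon$. By (5.2), $\Gamma(h,h)_m$ is the sum of $\Gamma(h^\flat,h^\flat)_m$ and a term of size $O(\varepsilon(\alpha*\alpha)_m)$ in $L^2_\lambda V'$. So (5.4) follows from (2.5) and (2.3); for $m=0$ all its terms vanish.

Also $\|\Gamma(h^\flat,h^\flat)_m\|_{L^\infty_\lambda V'}\lesssim(\alpha*\alpha)_m$. Integrate (2.4) against the kernel $e^{-c_0\tau/\varepsilon^2}$. The terms bounded in $L^\infty_\lambda$ gain a factor $\varepsilon^2$, and (5.3) follows.

Now let $|m|>1/\varepsilon$. Then $\alpha_m\le\eta_m$, which gives (5.3). In (5.4), $U^\varepsilon_m=0$ and the linear term is $O(\alpha_m)$. By (2.3) and (3.4), the bilinear term is $O((\alpha\diamond\alpha)_m)$. This is $O(\varepsilon(\alpha*\alpha)_m)$ because $N\ge|m|/2$. ∎

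If $U$ solves (4.4) with initial value $U(0)$, subtraction gives
$$U^\varepsilon-U=e^{-t\bar D}\big(Ph(0)-U(0)\big)+\varrho+\mathcal O(U^\varepsilon)+\mathcal I\bar B(U^\varepsilon+U,U^\varepsilon-U).\tag{5.5}$$

**Proposition 10.** Let $\varphi\ge1$ be nondecreasing and tend to infinity. As $\varepsilon\to0$, possibly along a sequence, consider weights $W$, data $h^\varepsilon_{\rm in}$, times $T$, and solutions $U$ of (4.4) on $[0,T)$. All of these may depend on ε. Assume:

1. $C_W$ is bounded, $W\ge\varphi\langle\cdot\rangle^{s_c}$, and $\zeta_\varepsilon:=\varepsilon\|1/W\|_{\ell^2(\Lambda)}\to0$.
2. $\|h^\varepsilon_{\rm in}\|_W+\|U\|_{Y^{s_c}(T)}\le M_1$, and $\|Ph^\varepsilon_{\rm in}-U(0)\|_{s_c}\to0$.
3. $\|U^{>K}\|_{Y^{s_c}(T)}\to0$ as $K\to\infty$, uniformly in ε.

Then there is $R_0$ such that, for small ε, (1.1) has a solution $h\in X^W(T)$ with datum $h^\varepsilon_{\rm in}$, and
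$$\|\alpha(T)\|_W\le R_0,\qquad\|U^\varepsilon-U\|_{Y^{s_c}(T)}\to0 .$$
Any solution in the sense of Section 1.3 with this datum coincides with $h$. Both $R_0$ and the threshold for ε depend only on $\varphi$ and on the bounds and rates of convergence in (1)–(3).

*Proof.* Note that $\varepsilon\|\alpha\|_{\ell^1}\le\zeta_\varepsilon\|\alpha\|_W$ for every sequence $\alpha$. So (5.2) and (3.1) give
$$\big\|\big(\|\Gamma(f,\tilde f)_m\|_{L^2_\lambda V'}\big)_m\big\|_W\lesssim\mathcal M_W(f^\flat,\tilde f^\flat;t)+\zeta_\varepsilon\|f\|_{X^W}\|\tilde f\|_{X^W}.\tag{5.6}$$

**Step 1: local existence.** By (3.3), the right side of (5.6) is at most
$$\big(C/\varphi(K)+C_K\sqrt t+\zeta_\varepsilon\big)\|f\|_{X^W}\|\tilde f\|_{X^W}.$$
Given $R$, choose $K$ large, and then $t_R$ and ε small. Lemma 4 and the contraction principle give a solution in $X^W(t_R)$ for every datum with $\|h(0)\|_W\le R$. The solution can therefore be continued as long as $\|\alpha(t)\|_W$ stays below a fixed constant. This quantity is continuous in $t$, by dominated convergence.

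**Step 2: convergence under a bootstrap assumption.** Suppose that $\|\alpha(t)\|_W\le2R_0$ for some $t<T$. The constant $R_0\ge M_1$ is chosen in Step 3. Then
$$\|\eta\|_{s_c}\le2R_0\sup_m\frac{\min(1,\varepsilon\langle m\rangle)}{\varphi(|m|)}+C\zeta_\varepsilon R_0^2=o(1).\tag{5.7}$$

There are finitely many triads with $|k|,|l|\le K$. Use the second bound of Lemma 7(3) for these, and the first bound for all others. By (3.2),
$$\|\mathcal O(U^\varepsilon)\|_{Y^{s_c}}\le C_K\varepsilon R_0^2+C\|\alpha^{>K}\diamond\alpha\|_{s_c}\le\big(C_K\varepsilon+C/\varphi(K)\big)R_0^2 .$$
Since $K$ is arbitrary, this is also $o(1)$.

Finally $\|(U^\varepsilon)^{>K}\|_{Y^{s_c}}\lesssim R_0/\varphi(K)$. Hence Lemma 6 applies to (5.5) with $G=U^\varepsilon+U$ and a constant independent of ε and $t$. It gives
$$\|U^\varepsilon-U\|_{Y^{s_c}(t)}=o(1),\quad\text{uniformly in }t .\tag{5.8}$$

**Step 3: closing the bootstrap.** Let $y(t)=\|\alpha(t)\|_W$. Since $|h^\flat_k|=|U_k^\varepsilon|$, estimates (5.6) and (3.3) give
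$$y(t)\le M_1+C_1\big(\|(U^\varepsilon)^{>K}\|_{Y^{s_c}}+\zeta_\varepsilon R_0\big)y(t)+C_K\Big(\int_0^t\|U^\varepsilon\|_0^2\,y^2\,d\tau\Big)^{1/2}.$$
Here $C_1$ and $C_K$ do not depend on $R_0$. Using hypothesis (3), fix $K$ with $C_1\|U^{>K}\|_{Y^{s_c}}\le1/4$. This choice does not depend on $R_0$ either.

By (5.8), for small ε the coefficient of $y(t)$ on the right is at most $1/2$, and $\int_0^t\|U^\varepsilon\|_0^2\le(M_1+1)^2$. Gronwall's inequality yields
$$y(t)\le3M_1\exp\big(4C_K^2(M_1+1)^2\big)=:R_0 .$$
This improves the assumption $y\le2R_0$. So the solution exists on $[0,T)$, with the stated bounds.

**Step 4: uniqueness.** Let $\tilde h$ be another solution that agrees with $h$ up to time $t_1$. Put $z=h-\tilde h$ and $p=h+\tilde h$. By (2.6) and (2.1),
$$\tfrac d{dt}\|z\|_0^2+c_0\varepsilon^{-2}\|z^\perp\|_{L^2_xV}^2\le C\Big(\sum_k|p_k|_V\Big)^2\|z\|_0^2+C\Big(\sum_k|p_k|\Big)^2\|z^\perp\|^2_{L^2_xV}.$$
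By continuity, $\varepsilon\sum_k|p_k|\le C\zeta_\varepsilon R_0$ slightly beyond $t_1$. The last term is then absorbed. The coefficient of $\|z\|_0^2$ is locally integrable, so $z=0$ slightly beyond $t_1$. ∎

## 6. Proof of Theorem 1

Let $r=s+\delta$. Apply Propositions 8 and 10 with $W=\langle\cdot\rangle^r$, $\varphi=\langle\cdot\rangle^{r-s_c}$ and $h^\varepsilon_{\rm in}=h_{\rm in}$. Their hypotheses hold uniformly under (1.4). This gives existence, uniqueness and $\|\alpha\|_r\le C$, and hence the exponential decay.

Let $\sigma\in\{s-1,s\}$, so that $\sigma>s_c$. Put $\delta'=\min(r-\sigma,1)$. Thus $\delta'=1$ if $\sigma=s-1$, and $\delta'=\min(\delta,1)$ if $\sigma=s$. By (3.1) and (5.1),
$$\|\eta\|_\sigma\lesssim\varepsilon^{\delta'},\qquad\|h-h^\flat\|_{L^2_\lambda\mathcal H^s}\lesssim\varepsilon .\tag{6.1}$$

For the triads of Lemma 7(1), the factor in Lemma 7(3) is at most $C\min(1,\varepsilon N)\le C(\varepsilon N)^{\delta'}$. Also $\langle m\rangle^\sigma N^{\delta'}\lesssim N^r$. Young's inequality and $r>d/2$ therefore give
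$$\|\Pi\mathcal O(U^\varepsilon)\|_{Y^\sigma}+\|\mathcal O(g)\|_{Y^\sigma}\lesssim\varepsilon^{\delta'}.\tag{6.2}$$

**Proof of (b).** By (5.5) and (4.3),
$$\Pi U^\varepsilon-g=\Pi\varrho+\Pi\mathcal O(U^\varepsilon)+\mathcal I\bar B(\Pi U^\varepsilon+g,\Pi U^\varepsilon-g).$$
Lemma 6 gives $\|\Pi U^\varepsilon-g\|_{Y^\sigma}\lesssim\varepsilon^{\delta'}$. Now $\Pi U^\varepsilon=\Pi h^\flat$, and the $Y^{s-1}$ norm controls the $L^2_\lambda\mathcal H^s$ norm. With (6.1), the choice $\sigma=s-1$ gives
$$\|\Pi h-g\|_{L^2_\lambda\mathcal H^s}\lesssim\varepsilon .\tag{6.3}$$
The choice $\sigma=s$ gives the pointwise bound, because $\|h^{>1/\varepsilon}(t)\|_s\lesssim\varepsilon^\delta e^{-\lambda t}$.

**Proof of (a).** Write $h-g=h^\perp+(\Pi h-g)+(P-\Pi)h$. By (6.1) and (6.3), the first two terms are $O(\varepsilon)$ in $L^2_\lambda\mathcal H^s$, hence in $L^1_t\mathcal H^s$.

For the third, integrate (2.7):
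$$A_k\int_0^tPh_k\,d\tau=-\varepsilon\big(Ph_k(t)-Ph_k(0)\big)-P\Big(ik\cdot v\int_0^th_k^\perp d\tau\Big).$$
Since $|A_kz|=c|k||z-\Pi^0_kz|$ for $z\in\mathcal N$, we get $\|\int_0^t(P-\Pi)h\,d\tau\|_s\lesssim\varepsilon$.

**Proof of (c).** Here $w=0$, and (5.4) gives
$$U^\varepsilon-g=\varrho+\mathcal O(g)+\mathcal IB^\varepsilon(U^\varepsilon+g,U^\varepsilon-g).$$
By (6.1), (6.2), (4.2) and Lemma 6, $\|U^\varepsilon-g\|_{Y^\sigma}\lesssim\varepsilon^{\delta'}$. We conclude with (5.3), (6.1) and the identity
$$h-h^\varepsilon_{\rm app}=(h-h^\flat)+e^{-tA/\varepsilon}(U^\varepsilon-U).\tag{6.4}$$

**Proof of (d).** Let $\beta=\beta(\delta)$, so that $0\le\beta\le1$, $\beta\le\delta$ and $4\beta-1\le\delta$. By Lemma 7(2), the factor in Lemma 7(3) is at most a constant times
$$\min(N^{-1},\varepsilon N^3N')\le\varepsilon^\beta N^{4\beta-1}(N')^\beta\le\varepsilon^\beta\langle k\rangle^\delta\langle l\rangle^\delta .$$
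Since $s>d/2$, (3.1) gives
$$\|\mathcal O(U^\varepsilon)\|_{Y^s}\lesssim\varepsilon^\beta\|\alpha\|_r^2 .$$
Applying Lemma 6 to (5.5), we obtain $\|U^\varepsilon-U\|_{Y^s}\lesssim\varepsilon^\beta$. Now (6.4), (5.3) and (6.1) prove (d). ∎

## 7. Proof of Theorem 2

Again $r=s+\delta$. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. The amplitude $a_0>0$ below is fixed and small enough that the data satisfy (1.4).

### The lower bound ε

Since $P(v\cdot\nabla_xg)=0$, the conservation laws give
$$P\Big(v\cdot\nabla_x\int_0^t(h^\varepsilon-g)\,d\tau\Big)=\varepsilon\big(Ph_{\rm in}-Ph^\varepsilon(t)\big).$$
Hence
$$\Big\|\int_0^t(h^\varepsilon-g)\,d\tau\Big\|_s\gtrsim\varepsilon\big(\|Ph_{\rm in}\|_{s-1}-Ce^{-\lambda t}\big).$$
Letting $t\to\infty$ proves (i). Taking a fixed small nonzero well-prepared datum and a fixed large $t$ gives $E\ge E_{\rm wp}\gtrsim\varepsilon$.

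### The lower bound $\varepsilon^\delta$

Take the shear flow
$$h_{\rm in}=2a_0n^{-r}\cos(nx_1)\,v_2\mu^{1/2},\qquad n=\lceil K/\varepsilon\rceil .$$
It is well prepared, with $g=e^{-\nu n^2t}h_{\rm in}$. Let $k=n\mathbf e_1$. By (2.7) and Theorem 1,
$$|\partial_tPh_k|\le C_2\varepsilon^{-1}n^{1-r},$$
with $C_2$ independent of $K$.

At time $t=a_0\varepsilon/(4C_2n)$ we therefore have $|Ph_k|\ge\frac34a_0n^{-r}$. At the same time $\nu n^2t\ge\nu a_0K/(4C_2)$, so $|g_k|\le\frac14a_0n^{-r}$ for a fixed large $K$. Thus $E_{\rm wp}\gtrsim n^{-\delta}\gtrsim\varepsilon^\delta$.

### The lower bound $\varepsilon^{(1+\delta)/4}$

Put
$$n=\lceil\varepsilon^{-1/4}\rceil,\qquad k=n\mathbf e_1+\mathbf e_2,\qquad l=\mathbf e_1,\qquad m=k+l,\qquad t_*=n^{-2},$$
and take
$$h_{\rm in}=2a_0\big(n^{-r}\cos(k\cdot x)\,\phi_{k/|k|}+\cos(l\cdot x)\,\phi_l\big).$$
This datum is purely acoustic, so $g=0$. Let $U^0=e^{-t\bar D}h_{\rm in}$. We work on $[0,t_*]$ and compare the $m$-th modes of $U^\varepsilon$ and $w$.

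*Reduction to the first iterate.* The functions $U^\varepsilon$ and $w$ are bounded in $\mathcal H^r$. So, by (3.1),
$$\mathcal M_r(U^\varepsilon,U^\varepsilon;t_*)+\mathcal M_r(w,w;t_*)\lesssim\sqrt{t_*}=n^{-1}.$$
By (5.6), the sequence $\alpha(t_*)$ differs from $(|h_j(0)|)_j$ by $O(n^{-1})$ in the norm $\|\cdot\|_r$. The datum has frequencies $O(n)$, and $\varepsilon\lesssim n^{-4}$. Therefore
$$\|\eta\|_r\lesssim n^{-1},\qquad\eta_m\lesssim\varepsilon n^{1-r}\lesssim n^{-r-3}.$$
Equations (5.4) and (4.4), with (4.2), now give
$$\sup_{t\le t_*}\big(\|U^\varepsilon-U^0\|_r+\|w-U^0\|_r\big)\lesssim n^{-1}.$$

At frequency $m$, both $B^\varepsilon(Z,Z')$ and $\bar B(Z,Z')$ are $O(n^{1-r}\|Z\|_r\|Z'\|_r)$. Since $U_m^0=0$ and $t_*=n^{-2}$, we obtain
$$(U^\varepsilon-w)_m(t_*)=\mathcal O(U^0)_m(t_*)+O(n^{-r-2}).\tag{7.1}$$

*The first iterate.* Only the pairs $(k,l)$ and $(l,k)$ contribute to the mode $m$, and both inputs have index $+1$. For the output index $+1$, the phase is
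$$\Omega=c\big(\sqrt{n^2+1}+1-\sqrt{(n+1)^2+1}\big),\qquad0<\Omega\le\frac c{2n^2}.$$
This triad is not resonant, so
$$\Pi_m^{+1}\mathcal O(U^0)_m(t_*)=2a_0^2n^{-r}\,\Pi_m^{+1}J_m\Gamma(\phi_{k/|k|},\phi_l)\int_0^{t_*}e^{-\nu_{\rm ac}(|m|^2(t_*-\tau)+(|k|^2+1)\tau)}e^{-i\Omega\tau/\varepsilon}d\tau .$$
On this interval $0\le\Omega\tau/\varepsilon\le c/2<1$, and the damping factor is bounded below. The real part of the integral is therefore $\gtrsim n^{-2}$.

The directions of $k$ and $m$ tend to $\mathbf e_1$ as $n\to\infty$. By (4.1),
$$|m|^{-1}\big\langle J_m\Gamma(\phi_{k/|k|},\phi_l),\phi_{m/|m|}\big\rangle\longrightarrow-i\,2^{-3/2}\Big(1+\frac1d\Big)\ne0 .$$
Hence $|\mathcal O(U^0)_m(t_*)|\gtrsim n^{-r-1}$.

For small ε we have $|m|\le1/\varepsilon$, so $|P(h^\varepsilon-h^\varepsilon_{\rm app})_m|=|(U^\varepsilon-w)_m|$. By (7.1),
$$E(\varepsilon)\gtrsim n^{s-r-1}\asymp\varepsilon^{(1+\delta)/4}.$$

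The three lower bounds, together with Theorem 1(c) and (d), prove (ii). ∎

## 8. Proof of Theorem 3

It suffices to argue along an arbitrary sequence $\varepsilon\to0$. We use a slowly growing weight, in the manner of frequency envelopes. Let
$$W_0=\langle\cdot\rangle^\sigma+\varepsilon^{s-s_c}\langle\cdot\rangle^s .$$
By (1.5), $\sup_\varepsilon\|(h^\varepsilon_{\rm in})^{>K}\|_{W_0}\to0$ as $K\to\infty$. Choose $K_j$, $j\ge1$, with $K_{j+1}\ge2K_j+1$, so that this supremum is at most $4^{-j}$ for $K=K_j$.

Put $\varphi=1$ on $[0,K_1]$ and $\varphi=2^j$ on $(K_j,K_{j+1}]$. Then $W=\varphi W_0$ is a weight with $C_W$ bounded, and $\|h^\varepsilon_{\rm in}\|_W$ is bounded.

Splitting the sum at $|k|=1/\varepsilon$ gives $\sum_kW_0(|k|)^{-2}\lesssim\varepsilon^{-2}$. Hence $\zeta_\varepsilon\le C_K\varepsilon+C/\varphi(K)$ for every $K$, so $\zeta_\varepsilon\to0$.

Proposition 8 provides a fixed $U\in Y^\sigma(T)$, and all hypotheses of Proposition 10 hold. We obtain the unique solution $h^\varepsilon$, with $\|\alpha\|_W\le R_0$ and $U^\varepsilon\to U$ in $Y^{s_c}(T)$. It has $\mathcal H^s$ regularity because $W\ge\varepsilon^{s-s_c}\langle\cdot\rangle^s$.

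Since $\|(U^\varepsilon)^{>K}\|_{Y^\sigma}\lesssim R_0/\varphi(K)$, the convergence also holds in $Y^\sigma(T)$. Since $W\ge\varphi\langle\cdot\rangle^\sigma$, the computation (5.7) gives $\|\eta\|_\sigma\to0$. The first estimate of the theorem now follows from (6.4) and (5.3).

Finally, $s-s_c>1$ implies $\varepsilon\langle k\rangle^{d/2}\le W_0(|k|)$. By (5.1), for every $K$,
$$\|h^\varepsilon-(h^\varepsilon)^\flat\|_{L^2_tH^{d/2}_xV}\lesssim\varepsilon\|\alpha\|_{d/2}\le\big(C_K\varepsilon+1/\varphi(K)\big)R_0 .$$
Together with (6.4) and the convergence in $Y^{s_c}(T)$, this proves the last claim. ∎
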